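# Optimal Allocation with Peer Information: An Elementary Proof of the Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal allocates a good without transfers among agents who are informed about one another. Niemeyer and Preusser (2024) show that an extreme point of the set of dominant-strategy incentive-compatible mechanisms randomizes only on parts of an auxiliary graph that contain an odd hole. Their proof rests on the Strong Perfect Graph Theorem and on Chvátal's polyhedral description of perfect graphs. I give a short, self-contained proof that uses neither. It consists of a longest-path argument and one exchange between two deterministic mechanisms. The existence and prevalence of stochastic extreme points follow quickly, the latter with an exponential bound in place of a linear one. The accompanying theorem on jury mechanisms reduces to a few lines of algebra.

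## 1 Introduction

This paper gives an elementary proof of the characterization of optimal allocation mechanisms due to Niemeyer and Preusser (2024), henceforth N&P. In their model, every agent wants a single good and may know something about how deserving the others are. Without money, truthful reporting is a dominant strategy exactly when no agent can affect their own chance of winning. The principal's objective is linear, so the candidates for optimality are the extreme points of the set of such mechanisms.

N&P describe these extreme points through a graph. Its vertices are promises to allocate to an agent, and its edges join promises that conflict. Their main theorem traces all randomization in an extreme mechanism to the odd holes of this graph (Theorem 4). It determines when stochastic extreme points exist (Theorem 2), and it is used to show that they eventually make up almost all extreme points (Theorem 3).

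The hard part is to show that there is no randomization without an odd hole. N&P obtain this from the Strong Perfect Graph Theorem (Chudnovsky, Robertson, Seymour, and Thomas, 2006), whose proof runs to 179 pages, together with a theorem of Chvátal (1975). The simplest alternative I know replaces the first of these by a coloring theorem of Tucker (1987), and it still needs the second.

The proof given here needs no theory of perfect graphs. Its plan is adapted from Tucker's and has two steps. First, the end of a suitably chosen longest path is a promise that meets two or more rivals at no more than two type profiles (Lemma 2). Second, one exchange argument yields a deterministic mechanism that makes this promise and exhausts every binding feasibility constraint (Lemma 3). An extreme point must coincide with that mechanism.

Two things keep the argument short. It builds a single deterministic mechanism, so it needs neither a coloring of the whole graph nor a passage from colorings to lotteries. It also never has to produce a chordless cycle, since an odd cycle whose vertices span no triangle already contains an odd hole.

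I also give a direct proof of N&P's result that, with few agents, every mechanism is a lottery over jury mechanisms (Theorem 1). Theorems 1–4 carry the same numbers as in N&P and are proved at full strength.

Section 2 sets up the model and Section 3 treats jury mechanisms. Section 4 defines the graph, and Section 5 states the characterization. Section 6 discusses earlier work and Section 7 concludes. The proofs are collected in Appendix A.

## 2 Model

**Environment.** There are $n\ge2$ agents. Agent $i$ has a private type in a finite set $\Theta_i$ with $|\Theta_i|\ge2$, and $\Theta=\prod_i\Theta_i$. The types may be correlated in any way with each other and with the principal's values of allocating to the various agents.

**Mechanisms.** A mechanism specifies each agent's probability of receiving the good at each reported profile. It is *dominant-strategy incentive-compatible* (DIC) if and only if these probabilities do not depend on the recipient's own report. A DIC mechanism is thus a family of functions $q_i\colon\Theta_{-i}\to\mathbb R_{\ge0}$ with
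$$\sum_{i=1}^n q_i(\theta_{-i})\le1\qquad\text{for all }\theta\in\Theta .$$
It *always allocates* if all these inequalities are equalities. It is *deterministic* if it takes only the values $0$ and $1$, and *stochastic* otherwise.

Let $Q$ be the polytope of DIC mechanisms. Write $\det Q$ for its deterministic members and $\operatorname{ext}Q$ for its extreme points, which are called *extreme* mechanisms. Clearly $\det Q\subseteq\operatorname{ext}Q$. The principal's expected payoff is linear on $Q$, and nothing else about it will matter.

## 3 Jury Mechanisms

In a *jury mechanism*, the agents are split into jurors, who never win, and candidates, whose reports are ignored. Constant mechanisms are examples.

**Theorem 1.** *With two agents, every DIC mechanism is a convex combination of jury mechanisms. With at most three agents, every DIC mechanism that always allocates is a convex combination of jury mechanisms that always allocate. In each case, some jury mechanism is therefore optimal in the class considered.*

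With three agents and mandatory allocation, each winning probability must be additively separable in the two other reports. Collecting the terms that depend on one agent's report gives a mechanism in which that agent is the juror.

## 4 The Feasibility Graph

Let $V=\{(i,\theta_{-i}):1\le i\le n,\ \theta_{-i}\in\Theta_{-i}\}$, and view a DIC mechanism as a function on $V$. For a profile $\theta$, put
$$X_\theta=\{(i,\theta_{-i}):1\le i\le n\}.$$
Writing $q(X)=\sum_{v\in X}q(v)$, we have
$$Q=\{q\in\mathbb R^V_{\ge0}: q(X_\theta)\le1\text{ for all }\theta\}.$$

N&P's *feasibility graph* $G$ has vertex set $V$, and two distinct vertices are adjacent if some $X_\theta$ contains both. Throughout this paper, a *clique* means one of the sets $X_\theta$.

A set of vertices is *stable* if no two of its members are adjacent. Deterministic DIC mechanisms are precisely the indicator functions $\mathbf 1_S$ of stable sets $S$. An *odd hole* is an induced cycle of odd length at least five.

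## 5 Stochastic Mechanisms and Extreme Points

The first result says when the principal may need to randomize.

**Theorem 2.** *A stochastic extreme mechanism exists if and only if $n\ge3$ and some agent has at least three types.*

The second says that randomization is typical when type spaces are large.

**Theorem 3.** *If $n\ge3$ and every agent has at least $m$ types, then*
$$|\operatorname{ext}Q|\ \ge\ \bigl(1+(n+1)^{-7}\bigr)^{\lfloor m/3\rfloor}\,|\det Q|.$$
*In particular, for fixed $n\ge3$ and $\varepsilon>0$, we have $|\det Q|<\varepsilon|\operatorname{ext}Q|$ whenever $m$ is large enough.*

N&P prove the last assertion with a factor that grows linearly in $m$.

Both results come from the main theorem. A *stochastic component* of $q$ is a connected component of the subgraph induced by $\{v:0<q(v)<1\}$.

**Theorem 4.** *Let $q$ be a stochastic DIC mechanism.*

1. *If $q$ is extreme, then each of its stochastic components contains an odd hole.*
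2. *If $q$ takes values in $\{0,\frac12,1\}$ and each of its stochastic components contains an odd hole, then $q$ is extreme.*

To see the idea behind part 1, suppose that the support of an extreme mechanism has no odd hole, and delete one vertex $v$ from it. By induction, what remains is a lottery over stable sets. We would like to add $v$ to one of them, but each may contain neighbors of $v$.

Take two of these stable sets, $A$ and $B$. If $A\cup B\cup\{v\}$ has no triangle, it is bipartite, and splitting it anew moves neighbors of $v$ out of the way. Triangles can be ruled out in two cliques through $v$, by choosing $A$ to avoid one and $B$ to avoid the other. So it suffices to find a vertex whose triangles all lie in two cliques. The longest-path argument supplies one.

## 6 Related Literature

The model, the feasibility graph, and the four theorems, apart from the rate in Theorem 3, are due to N&P. The proof of part 2 of Theorem 4 and the seven-vertex hole used below are also theirs. The proof of Theorem 3 modifies their construction by using many holes at once. Their proof of Theorem 1 combines a case analysis of perturbations with the classification of deterministic rules by Holzman and Moulin (2013). The proof below needs neither.

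The closest work in graph theory is Tucker (1987). The feasibility graph is *diamond-free*, meaning that it has no induced $K_4$ minus an edge. Tucker proved that diamond-free graphs without odd holes are perfect, a result stated earlier by Parthasarathy and Ravindra (1979). Conforti (1989) gives another proof, and Fonlupt and Zemirline (1992) describe the structure of these graphs.

Tucker finds a vertex that lies in at most two maximal cliques of size three or more, and he extends a coloring to that vertex by Kempe exchanges. The statement of Lemma 2 and the idea of following it with an exchange are therefore his. I did not have his text at hand to compare details, and I claim no priority for the path argument that proves Lemma 2.

Tucker's theorem concerns colorings. To reach mechanisms from it, one needs the polyhedral theorem of Chvátal (1975), which builds on Lovász (1972). The usual device of replicating vertices does not let one apply Tucker's theorem directly, because replication creates diamonds. Lemma 3 replaces both the coloring argument and the polyhedral theorem by one induction.

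## 7 Concluding Remarks

**Other graphs.** The proof of Theorem 4 uses the product structure of $\Theta$ only through Lemma 1(a). That property holds for the maximal cliques of any diamond-free graph. The same proof therefore shows that a diamond-free graph without odd holes has an integral clique-constrained stable set polytope.

**Complexity and approximation.** N&P also prove an NP-hardness theorem and an approximation theorem for ranking-based mechanisms. Those results do not depend on the characterization and their proofs are already elementary, so I have not revisited them.

## Appendix A: Proofs

### A.1 Preliminaries

**Lemma 1.**

(a) *Two adjacent vertices lie in exactly one clique, and this clique contains all their common neighbors.*

(b) *A set of vertices that contains neither an odd hole nor a triangle induces a bipartite graph.*

*Proof.* (a) Two vertices $(i,\theta_{-i})$ and $(j,\theta_{-j})$ with $i\ne j$ together determine $\theta$. A common neighbor $(k,\theta'_{-k})$ has $k\notin\{i,j\}$. It agrees with $\theta$ in all coordinates outside $\{i,k\}$ and in all coordinates outside $\{j,k\}$. Hence it equals $(k,\theta_{-k})$.

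(b) A shortest odd cycle has no chord, so it is a triangle or an odd hole. ∎

### A.2 Proof of Theorem 1

Let $n=3$ and suppose that $q$ always allocates. Fixing any type $\theta_1^0$ gives
$$q_1(\theta_2,\theta_3)=1-q_2(\theta_1^0,\theta_3)-q_3(\theta_1^0,\theta_2).$$
So $q_1$ is additively separable, and by symmetry so are $q_2$ and $q_3$. Write
$$q_i(\theta_{-i})=c_i+\sum_{j\ne i}f_{ij}(\theta_j),\qquad\text{with }\min f_{ij}=0 .$$
Then $c_i=\min q_i\ge0$. Because $\sum_iq_i=1$ at every profile, each sum $\lambda_j=\sum_{i\ne j}f_{ij}(\theta_j)$ is independent of $\theta_j$, and $\sum_ic_i+\sum_j\lambda_j=1$.

Thus $q$ is the following lottery over jury mechanisms. With probability $c_i$, agent $i$ wins outright. With probability $\lambda_j$, agent $j$ is the only juror, and each $i\ne j$ wins with probability $f_{ij}(\theta_j)/\lambda_j$.

This argument also applies if agent 3 has only one type. For $n=2$, add such an agent, give them whatever is not allocated, decompose as above, and delete them again. The result is a lottery over two-agent jury mechanisms. If $q$ always allocates, so does every mechanism with positive weight in this lottery. The optimality claims follow from linearity. ∎

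### A.3 Proofs for Section 5

Theorem 4 is proved first, since Theorems 2 and 3 rely on it.

#### A.3.1 Auxiliary results

Given $K\subseteq V$, call a clique *crowded* if it has at least three vertices in $K$.

**Lemma 2.** *If $K$ is nonempty and contains no odd hole, then some vertex of $K$ lies in at most two crowded cliques.*

*Proof.* All vertices in this proof are taken from $K$. The *levels* of a path $v_0,\dots,v_k$ are the sets
$$L_t=\{v_t\}\cup\{\text{common neighbors of }v_{t-1}\text{ and }v_t\},\qquad 1\le t\le k .$$
By Lemma 1(a), $L_t\cup\{v_{t-1}\}$ is the intersection of a clique with $K$. Call the path *clean* if, for every $t$, no vertex of $L_t$ is adjacent to any of $v_0,\dots,v_{t-2}$. Fix a longest clean path.

Let $y\in L_t$. Its first neighbor along the path is $v_{t-1}$, so the levels are disjoint. Since $y$ equals or is adjacent to $v_t$, it is none of $v_0,\dots,v_{t-2}$. Hence no level contains $v_0$, and $P_y=(v_0,\dots,v_{t-1},y)$ is an induced path. By Lemma 1(a),

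$(\ast)$ *a vertex adjacent to both ends of an edge of $P_y$ lies in the level of the later end.*

Suppose that $v_0$ lies in three crowded cliques. Then $k\ge1$, and two of these cliques avoid $v_1$. Choose two vertices $a,a'\ne v_0$ in the first and two vertices $b,b'\neq v_0$ in the second. Call these four vertices *tips*. The tips $a,a'$ are *partners*, as are $b,b'$. A *contact* of a tip is a neighbor of it that lies in some level.

By Lemma 1(a), the sets $\{a,a'\}$, $\{b,b'\}$ and $L_1$ are disjoint and have no edges between them. Vertices in higher levels are not adjacent to $v_0$. This gives three facts.

- No tip lies in a level. By $(\ast)$, no tip is adjacent to both ends of an edge of any $P_y$.
- Every contact has level at least 2. Partners share no contact, since a shared contact would lie in their clique and so be adjacent to $v_0$.
- Every tip $x$ has a contact, since otherwise $x,v_0,\dots,v_k$ would be a longer clean path.

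By Lemma 1(b), a cycle whose vertices span no triangle has even length. We apply this three times.

**Step 1.** *Every contact has even level.*

If $y\in L_j$ is a contact of $x$, the cycle $x,v_0,\dots,v_{j-1},y$ spans no triangle and has length $j+2$.

**Step 2.** *If a tip is adjacent to $v_m$ with $m\ge1$, its partner has no contact of level above $m$.*

Suppose that $a'$ is adjacent to $v_m$ and $a$ has a contact $y\in L_j$ with $j>m$. The cycle $a',v_m,\dots,v_{j-1},y,a$ spans no triangle, because partners share no contact. Its length $j-m+3$ is odd by Step 1, a contradiction.

Now let $x,x'$ be tips that are not partners. Say that a contact $y$ of $x$ and a contact $z$ of $x'$ *cross* if $x$ is not adjacent to $z$ and $x'$ is not adjacent to $y$.

**Step 3.** *If $y\in L_i$ and $z\in L_j$ cross and $i\le j$, then $x$ is adjacent to one of $v_1,\dots,v_{j-1}$.*

Suppose not. Then $y\ne z$, and $y\ne v_i$ if $i<j$. So
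$$v_0,\ x,\ y,\ v_i,\dots,v_{j-1},\ z,\ x'$$
is a cycle, where the segment $v_i,\dots,v_{j-1}$ is empty if $i=j$. Its length $j-i+5$ is odd by Step 1.

Among these vertices, $v_0$ is adjacent only to $x$ and $x'$, and $x$ only to $v_0$ and $y$. So neither $v_0$ nor $x$ is in a triangle. What remains is the induced path $v_i,\dots,v_{j-1},z$ and the two nonadjacent vertices $y$ and $x'$. By $(\ast)$, neither $y$ nor $x'$ is adjacent to both ends of an edge of that path. The cycle thus spans no triangle, a contradiction.

**Step 4.** *Conclusion.*

Let $m\ge1$ be least such that some tip is adjacent to $v_m$, and label the tips so that $a'$ is one such tip. If there is no such index, put $m=\infty$. In either case:

1. Two crossing contacts cannot both have level at most $m$, by Step 3.
2. The tip $a'$ has a contact of level at most $m$. All contacts of $a$ have level at most $m$, by Step 2.
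3. The tip $a$ is adjacent to none of $v_1,\dots,v_k$. By item 2 and the minimality of $m$, the only possibility is $v_m$, which is a contact of $a'$.

Take a contact $y$ of $a$. It is not a contact of both $b$ and $b'$, so assume it is not a contact of $b$. Then every contact $z$ of $b$ is a contact of $a$. Otherwise $y$ and $z$ would cross. Items 1 and 2 would put $z$ at a higher level than $y$, and Step 3 would contradict item 3.

Finally, take any contact $z$ of $b$, and a contact $y'$ of $a'$ of level at most $m$. Since $z$ is a contact of $a$, it also has level at most $m$. Since $a$ and $a'$ share no contact, $z$ is not a contact of $a'$, and $y'$ is not a contact of $b$. So $y'$ and $z$ cross, contradicting item 1. ∎

**Lemma 3.** *An extreme mechanism whose support contains no odd hole is deterministic.*

*Proof.* Let $q$ be such a mechanism and let $K$ be its support. We use induction on $|K|$, the case $K=\emptyset$ being trivial. By Lemmas 2 and 1(a), there are a vertex $v\in K$ and cliques $X_1,X_2$ containing $v$ such that every triangle in $K$ through $v$ lies in $X_1$ or $X_2$.

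Call a clique $X$ *tight* if $q(X)=1$. Call a stable subset of $K\setminus\{v\}$ *good* if it meets every tight clique that does not contain $v$.

*Every clique containing $v$ is avoided by some good set.* Obtain $q'\in Q$ from $q$ by lowering $q(v)$ to zero. Then $q'$ is a convex combination of extreme mechanisms supported in $K\setminus\{v\}$. By induction, it is a lottery over stable sets. A stable set has at most one vertex in a clique $X$, so $q'(X)$ is the probability that the chosen set meets $X$. Hence every set in the lottery is good. If $v\in X$, then $q'(X)<1$, so one of these sets avoids $X$.

*Some good set contains no neighbor of $v$.* Among the good sets that avoid $X_1$, let $A$ contain the fewest neighbors of $v$, and suppose it contains one. Choose a clique $X\ni v$ that meets $A$, taking $X=X_2$ if possible. Let $B$ be a good set that avoids $X$.

A triangle in $A\cup B\cup\{v\}$ would consist of $v$, a vertex of $A$, and a vertex of $B$. It would lie in $X_1$ or $X_2$. But $A$ avoids $X_1$, and $A$ or $B$ avoids $X_2$. So $A\cup B\cup\{v\}$ is bipartite by Lemma 1(b). Let $C$ be the side of a bipartition that contains $v$, and put
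$$A'=(A\cap B)\cup(C\setminus\{v\}).$$

The set $A'$ is stable, since vertices of $A\cap B$ have no neighbors in $A\cup B$. It is also good. Indeed, a tight clique not containing $v$ has a vertex of $A$ and a vertex of $B$. These either coincide, and so lie in $A\cap B$, or are adjacent, and so one of them lies in $C$.

All neighbors of $v$ in $A'$ belong to $A\cap B$. Hence $A'$ avoids $X_1$. It also contains fewer neighbors of $v$ than $A$ does, because the vertex of $A\cap X$ is not in $B$. This contradicts the choice of $A$.

*The mechanism is deterministic.* We now know that $S=A\cup\{v\}$ is a stable subset of $K$ that meets every tight clique. So $q+\varepsilon(q-\mathbf 1_S)\in Q$ for small $\varepsilon>0$. Since $q$ is a proper convex combination of this mechanism and $\mathbf 1_S$, extremality gives $q=\mathbf 1_S$. ∎

#### A.3.2 Proof of Theorem 4

*Part 1.* Let $K$ be a stochastic component of an extreme mechanism $q$. Every neighbor $u\notin K$ of a vertex in $K$ has $q(u)=0$. Indeed, $q(u)=1$ is infeasible, and $0<q(u)<1$ would put $u$ in $K$.

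Consequently, replacing $q$ on $K$ by any member of $Q$ supported in $K$ preserves feasibility. A nontrivial decomposition of $q\mathbf 1_K$ would therefore give one of $q$. So $q\mathbf 1_K$ is extreme. It is not deterministic, and Lemma 3 shows that $K$ contains an odd hole.

*Part 2.* Suppose that $q+d$ and $q-d$ both lie in $Q$. Then $d$ vanishes wherever $q$ equals $0$ or $1$. If $u,w$ are adjacent and $q(u)=q(w)=\frac12$, feasibility forces $d(u)=-d(w)$. Hence $d$ vanishes on an odd hole in each stochastic component, and by connectedness on the whole component. So $d=0$. ∎

#### A.3.3 Proof of Theorem 2

If $n=2$, then $G$ is bipartite and has no odd hole. Suppose instead that every type space is $\{0,1\}$, and consider an induced cycle of length at least four. Each of its edges lies in a unique clique $X_\theta$. The profiles belonging to consecutive edges differ in exactly one coordinate. So the parity of $\sum_i\theta_i$ alternates around the cycle, and the cycle is even. In both cases, Theorem 4 rules out stochastic extreme mechanisms.

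Otherwise, relabel so that agents 1 and 2 have types $0,1$ and agent 3 has types $0,1,2$. Fix the types of any further agents, and mark with a dot the agent to whom a vertex belongs. The vertices
$$(\cdot,0,0),\ (1,\cdot,0),\ (1,1,\cdot),\ (\cdot,1,1),\ (0,1,\cdot),\ (0,\cdot,2),\ (0,0,\cdot)\tag{A.1}$$
form an odd hole $H$. No clique contains three of them, so $\frac12\mathbf 1_H\in Q$. This mechanism is extreme by Theorem 4. ∎

#### A.3.4 Proof of Theorem 3

Let $r=\lfloor m/3\rfloor$. Choose $r$ disjoint triples of types for each of agents 1, 2, and 3, and build a copy $H_t$ of (A.1) from the $t$-th triples. Vertices from different copies specify different types for at least one of these agents, so they are distinct and nonadjacent.

For $J\subseteq\{1,\dots,r\}$, let $H_J=\bigcup_{t\in J}H_t$. Exactly $7|J|$ cliques contain an edge of $H_J$. Let $\mathcal S_J$ be the family of stable sets that avoid all of them, and hence avoid $H_J$. An arbitrary stable set is determined by its part outside these cliques, which lies in $\mathcal S_J$, and by a choice of at most one vertex from each of them. Therefore
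$$|\mathcal S_J|\ge(n+1)^{-7|J|}\,|\det Q|.$$

For $S\in\mathcal S_J$, let $q_{J,S}$ equal $\frac12$ on $H_J$ and on the vertices of $S$ that have a neighbor in $H_J$. Let it equal $1$ on the rest of $S$ and $0$ elsewhere. A clique contains at most two vertices of $H_J$ and at most one of $S$, and it avoids $S$ if it contains two vertices of $H_J$. Hence $q_{J,S}\in Q$. Each of its stochastic components contains some $H_t$, so it is extreme by Theorem 4, or deterministic if $J=\emptyset$.

The support $H_J\cup S$ contains $H_t$ if and only if $t\in J$, because $S$ is stable. The support thus determines $J$, and then $S$. We conclude that
$$|\operatorname{ext}Q|\ \ge\ \sum_J|\mathcal S_J|\ \ge\ \bigl(1+(n+1)^{-7}\bigr)^{r}\,|\det Q|.\qquad∎$$
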